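\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\ONE}{\mathbf 1}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[1]{\langle #1\rangle}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Polynomial bases for arbitrary measures]
{Unconditional polynomial bases in $L^p$ spaces with arbitrary measures}
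\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\mu$ be any compactly supported probability measure whose support has
Zariski closure of dimension $d\ge1$, and let $1<p<\infty$. We prove that
$L^p(\mu)$ has an unconditional, even greedy, basis of algebraic polynomials
with $\deg\psi_k=O(k^{1/d}(\log\log k)^4)$. No doubling or geometric condition
is imposed. For every weight on a bounded subset of $\R^d$ the optimal order
$O(k^{1/d})$ is attained. For general measures and $p\ne2$ it is not:
a power of $\log\log k$ is necessary.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Localized polynomials can do in $L^p$ what orthogonal polynomials do only in
$L^2$. The Jacobi polynomials are not an unconditional basis for any $p\ne2$
(see \cite{AACV}), yet Kyriazis, Petrushev and Xu \cite{KPX} showed that the
needlets built from them give unconditional expansions for all $1<p<\infty$,
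and decompose the weighted Triebel-Lizorkin and Besov spaces on $[-1,1]$.
They asked for a theory in several variables. Such theories now exist on the
ball \cite{KPX2}, the cube \cite{IPX}, conic domains \cite{Xu}, and Dirichlet
spaces \cite{CKP}. Each of them needs a doubling measure, together with
explicit kernels or heat kernel bounds. In this paper we study unconditional
polynomial expansions when both the domain and the measure are arbitrary.

Let $\mu$ be a Borel probability measure on $\R^D$ with finite moments and
infinite support $X$, and let $1<p<\infty$. We assume that the polynomials are
dense in $L^p(\mu)$, which is automatic when $X$ is compact. Let $\Pi_n$ be the
space of restrictions to $X$ of real polynomials of total degree at most $n$.
By the existence of the Hilbert polynomial,
\begin{equation}\label{dim}
\dim\Pi_n\sim n^d,\qquad n\ge1,
\end{equation}
where $d\ge1$ is the dimension of the Zariski closure of $X$. Trigonometric and
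spherical polynomials are special cases.

By density, $L^p(\mu)$ has an unconditional basis of polynomials $\psi_k$, but
this says nothing about their degrees. By (\ref{dim}) the best possible order
is $\deg\psi_k=O(k^{1/d})$, which is also the order for needlet frames.
The question of how slowly the degrees of a basis can grow goes back to Faber
and was promoted by Ul'yanov. For continuous periodic functions it was settled
by Privalov \cite{Pr} and, with orthogonality, by Lorentz and Sahakian
\cite{LS}. Algebraic bases with linear growth on an interval were found by
Chanturiya \cite{Ch} for $L^p$ and in \cite{KPS,Sk,Wo} for the uniform norm;
see also \cite{WW} for bases obtained from wavelets. These constructions
concern Lebesgue measure or classical weights. We know of no earlier bound
that holds for all measures, even on the line.

Our main result is that every measure admits an unconditional basis of almost
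optimal degree. Recall that a basis is \emph{greedy} if keeping the $n$ largest
terms gives near best $n$-term approximation. Equivalently, it is unconditional
and democratic \cite{KT}.

\begin{theorem}\label{thm:main}
The space $L^p(\mu)$ has a greedy basis of polynomials $\{\psi_k\}_{k\ge1}$ with
$$
\deg\psi_k\le c\,k^{1/d}\big(\log\log(k+2)\big)^{2+2/d},
$$
where $c$ depends only on $p$, $d$, and the constants in $(\ref{dim})$.
\end{theorem}

For an arbitrary weight on a bounded set the extra factor is not needed.

\begin{theorem}\label{thm:weight}
Suppose $\mu$ has compact support in $\R^d$ and is not singular with respect to
Lebesgue measure. Then $L^p(\mu)$ has a greedy basis of polynomials with
$\deg\psi_k=O(k^{1/d})$.
\end{theorem}

For singular measures, on the other hand, the double logarithm cannot be
avoided.

\begin{theorem}\label{thm:counter}
For every $d\ge1$ there is a probability measure $\mu$ on $[0,1]^d$, with
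support Zariski dense in $\R^d$, for which the following hold whenever
$1<p<\infty$ and $p\ne2$.

$(a)$ If polynomials $\psi_k$ form an unconditional basis of $L^p(\mu)$ and
$0\le\gamma<1/2$, then
$$
\sup_k\frac{\deg\psi_k}{k^{1/d}(\log\log(k+2))^\gamma}=\infty.
$$

$(b)$ There are no constant $C$ and linear operators
$V_j:L^p(\mu)\to\Pi_{C2^j}$, $j\ge0$, such that $V_j$ is the identity on
$\Pi_{2^j}$ and
\begin{equation}\label{vv}
\Big\|\Big(\sum_j|V_jf_j|^2\Big)^{1/2}\Big\|_p
\le C\Big\|\Big(\sum_j|f_j|^2\Big)^{1/2}\Big\|_p .
\end{equation}
\end{theorem}

For Jacobi weights, operators as in (b) come from the localized kernels of
\cite{KPX} and the Fefferman-Stein inequality. Part (b) therefore shows that the
needlet construction cannot be carried over to general measures.

We use the following substitute. The change of density of Lewis \cite{Le}, with
a large exponent, gives about $n^d$ separated polynomial bumps of degree $n$.
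A bump whose top carries enough mass is flattened into a plateau, and two
plateaus make a Haar-type function. Any other bump is raised to a high power,
which makes it almost disjoint from the functions of much lower degree. The
resulting system is a small perturbation of a martingale difference sequence.
As in the non-doubling theory of \cite{NTV}, we make random choices and discard
the few bad elements. Theorem~\ref{thm:counter} rests on the observation of
Rosenthal \cite{Ro} that sums of independent functions in $L^p$ see both the
$L^p$ and the $L^2$ norm.

We do not determine the exact worst-case power of $\log\log k$; it lies between
$1/2$ and $2+2/d$. Our bases depend on $p$, and we do not claim that they
characterize the Besov spaces defined by polynomial approximation.

Section~\ref{prelim} collects the tools. The building blocks are constructed in
\S\ref{blocks} and assembled into a basis in \S\ref{general}.
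Theorems~\ref{thm:weight} and~\ref{thm:counter} are proved in \S\ref{weights}
and \S\ref{lower}. In \S\ref{nonlinear} we record the consequences for $n$-term
approximation. The auxiliary lemmas are proved in the appendix,
\S\ref{appendix}.

All functions are real valued. We write $\|\cdot\|_p$ for the norm of
$L^p(\mu)$, $p'=p/(p-1)$, $|\cdot|$ for the Euclidean norm, and
$\cJ f:=|f|^{p-1}\sgn f$. The letter $c$ stands for positive constants whose
value may change, and $a\sim b$ means that $a/b$ lies between two of them.

\section{Preliminaries}\label{prelim}

\subsection{Kernels of polynomial maps}

For a map $w:X\to\R^r\setminus\{0\}$ put $\widehat w:=w/|w|$ and
$$
G_w(x,y):=\ip{\widehat w(x),\widehat w(y)},\qquad
\varrho_w(x,y):=\min_\pm|\widehat w(x)\pm\widehat w(y)|.
$$
Then $\varrho_w$ is a pseudometric, $\varrho_w^2=2-2|G_w|$, and
$G_{v\otimes w}=G_vG_w$.

\begin{lemma}[Lewis \cite{Le}]\label{lem:lewis}
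Every $N$-dimensional subspace of a space $L^q(\lambda)$, $2\le q<\infty$, has
a basis $v=(v_1,\dots,v_N)$ such that $|v|^qd\lambda$ is a probability measure
and
$$
\int\ip{\widehat v,\xi}^2|v|^q\,d\lambda=|\xi|^2/N,\qquad \xi\in\R^N.
$$
\end{lemma}

The next lemma is a form of the rank argument for perturbed identity matrices
(see \cite{Al}). What matters is that the bound does not involve $r$.

\begin{lemma}\label{lem:cover}
Let $w:X\to\R^r\setminus\{0\}$ have components in $\Pi_n$, $n\ge1$, and let
$0<\delta<1$. Then $X$ can be split into at most $c(n\delta^{-3}\log2n)^d$ Borel
sets of $\varrho_w$-diameter at most $\delta$.
\end{lemma}

\subsection{Polynomial cutoffs}

We need the following version of a standard approximation of a step function.

\begin{lemma}\label{lem:cutoff}
Let $0<\eps,\eta<1/2$. There is an integer $K_0\le c\eps^{-1}\log(1/\eta)$ such
that for each $s\in[1/2,1]$ some polynomial $P_s$ of degree at most $K_0$
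satisfies $0\le P_s\le1$ on $[-2,2]$,
$$
P_s(t)\le\eta t^4\ \ (|t|\le s),\qquad
P_s(t)\ge1-\eta\ \ (s+\eps\le|t|\le2),
$$
and $|P_s(t)|\le16t^4\max\{1,|t|\}^{K_0}$ for all real $t$.
\end{lemma}

\subsection{Haar-like sequences}

\begin{definition}
A finite or infinite sequence $\{f_k\}\subset L^p(\mu)$ is \emph{Haar-like}
with constant $C$ if there are biorthogonal functionals $f_k^*$ on $L^p(\mu)$
such that, for all finite sets $\Lambda$, all $|\eps_k|\le1$, and all
$f\in L^p(\mu)$,
\begin{gather}
\Big\|\sum_{k\in\Lambda}\eps_kf_k^*(f)f_k\Big\|_p\le C\|f\|_p,\label{H1}\\
C^{-1}(\#\Lambda)^{1/p}\le\Big\|\sum_{k\in\Lambda}f_k\Big\|_p
\le C(\#\Lambda)^{1/p}.\label{H2}
\end{gather}
\end{definition}

A Haar-like sequence with dense span is an unconditional and democratic basis,
hence a greedy one. Our model for such sequences is the following.

\begin{lemma}\label{lem:tree}
Let $\chi_1,\dots,\chi_r\in L^p(\mu)$, $Q_k:=\{\chi_k\ne0\}$, and
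$H_k=u_k\chi_k$, where
$$
|u_k|\le C\ONE_{Q_k},\qquad\|\chi_k\|_p\le C,\qquad\|H_k\|_p\ge1/C.
$$
Assume that for $l<k$ both $\chi_l$ and $H_l$ coincide on $Q_k$ with constant
multiples of $\chi_k$. Assume also that each $k$ satisfies one of the conditions

$(i)$ $\int u_k|\chi_k|^p\,d\mu=0$;

$(ii)$ $u_k=\ONE_{Q_k}$, and $Q_k\cap Q_l=\emptyset$ for all $l<k$.

\noindent
Then $\{H_k\}$ is Haar-like with a constant depending only on $C$ and $p$.
\end{lemma}

The last lemma relieves us of proving completeness.

\begin{lemma}\label{lem:complete}
Let $\Phi$ be nondecreasing with $\Phi(k)\to\infty$. If $L^p(\mu)$ contains an
infinite Haar-like sequence of polynomials with $\deg f_k\le\Phi(k)$, then it
has a Haar-like basis of polynomials with $\deg\psi_k\le\Phi(2k)$.
\end{lemma}

Lemmas~\ref{lem:cover}, \ref{lem:cutoff}, \ref{lem:tree},
and~\ref{lem:complete} are proved in \S\ref{appendix}.

\section{Construction of the building blocks}\label{blocks}

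We fix the parameters
\begin{gather*}
\theta:=\min\{1,p-1\},\qquad B:=7/\theta^2,\qquad
n_j:=64^j,\qquad N_j:=\dim\Pi_{n_j},\\
\delta_j:=j^{-B},\qquad \ell_j:=\lceil2B\log j\rceil .
\end{gather*}
The levels $j$ start at a sufficiently large $j_0$. Here and in
\S\ref{general}, $j_0$ and the constants $c$ depend only on $p$, $d$, and the
constants in (\ref{dim}), and the constants $c$ do not depend on $j_0$.

At level $j$ we construct polynomials $\psi_\alpha,\phi_\alpha$ indexed by a
finite set $\cA_j$. The $\psi_\alpha$ are candidates for basis elements, and
$\phi_\alpha$ plays the role of a local density. The much lower levels are
recorded in the vector $F_j$ with components
\begin{equation}\label{F}
1,\qquad i^{-2}N_i^{-1/p}\psi_\alpha,\qquad i^{-2}N_i^{-1/p}\phi_\alpha
\qquad(\alpha\in\cA_i,\ j_0\le i\le j-\ell_j).
\end{equation}

\begin{proposition}\label{prop:blocks}
For each $j\ge j_0$ there are a set $\cA_j$ with $\#\cA_j\sim N_j$,
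polynomials $\psi_\alpha,\phi_\alpha$ of degree at most $cn_j\log^2j$, and
pairwise disjoint Borel sets $Q_\alpha$, $\alpha\in\cA_j$, with the following
properties, where $h_\alpha:=\psi_\alpha\ONE_{Q_\alpha}$.

$(a)$ On $Q_\alpha$ we have $\phi_\alpha\ne0$ and
$|\psi_\alpha|\le c|\phi_\alpha|$. Moreover,
$$
\|h_\alpha\|_p=1,\qquad\|\phi_\alpha\|_p\le c,\qquad
\Big\|\sum_{\alpha\in\cA_j}(|\psi_\alpha|+|\phi_\alpha|)\Big\|_p\le cN_j^{1/p}.
$$

$(b)$ $\big\|\sum_{\alpha\in\cA_j}a_\alpha(\psi_\alpha-h_\alpha)\big\|_p
\le\delta_j\|a\|_{\ell^p}$ for all scalars $a_\alpha$.

$(c)$ Each $\alpha$ is either \emph{thin} or \emph{thick}. For thin $\alpha$ we
have $\phi_\alpha=\psi_\alpha$, and
\begin{equation}\label{thin}
\sum_{\alpha\ \mathrm{thin}}\int_{Q_\alpha}|F_j|^p\,d\mu\le\delta_j^p .
\end{equation}
For thick $\alpha$ we have $\int h_\alpha\,\cJ\phi_\alpha\,d\mu=0$ and
\begin{equation}\label{thick}
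\Big|F_j(x)-\frac{\phi_\alpha(x)}{\phi_\alpha(z)}F_j(z)\Big|
\le c\delta_j|F_j(x)|,\qquad x,z\in Q_\alpha .
\end{equation}

$(d)$ If $i<j$ and $\beta\in\cA_j$, then $Q_\beta$ meets at most two of the sets
$Q_\alpha$, $\alpha\in\cA_i$.
\end{proposition}

\noindent{\bf Proof.}
We use induction on $j$. At each level we also construct a nonvanishing
polynomial map $w_j$ of degree at most $2n_j$, starting with $w_{j_0-1}:=1$.
We drop the index $j$ from $n_j,N_j,\delta_j,F_j,w_j$. The degree bound and (a)
at the earlier levels give, for $j_0$ large,
\begin{equation}\label{Fbound}
\deg F\le n\delta^8,\qquad \big\|\,\|F(\cdot)\|_{\ell^1}\big\|_p\le2.
\end{equation}
Put $d\sigma:=|F|^pd\mu$, so that $\sigma(X)\le2^p$. Set
$$
\eta:=\delta^3,\qquad C_0:=400\cdot2^p,\qquad
\eps:=0.01/\lceil\log_2(2C_0\delta^{-p})\rceil .
$$
Take $K_0$ from Lemma~\ref{lem:cutoff} and let $K:=K_0+\lceil\log^2j\rceil$.
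Then $K\le c\log^2j$ and
\begin{equation}\label{K}
0.97^{K-K_0-4}\le\eta j^{-d}.
\end{equation}

\smallskip\noindent{\bf Step 1. Separated bumps.}
Let $y:=F^{\otimes\lceil\delta^{-2}\rceil}\otimes w_{j-1}^{\otimes16}$. Apply
Lemma~\ref{lem:lewis} to $\Pi_n$ with $q=Kp$ and $d\lambda=|y|^qd\sigma$. The
resulting $v$ does not vanish on $X$, because $1\in\Pi_n$. The map
$w:=v\otimes y$ has degree at most $n+2n\delta^6+n/2\le2n$, and
$d\nu:=|w|^{Kp}d\sigma$ is a probability measure. The kernel $G:=G_w$ satisfies
\begin{equation}\label{G}
\int G(x,z)^2d\nu(x)\le\frac1N,\qquad
|G|\le|G_F|^{\delta^{-2}},\qquad |G|\le|G_{w_i}|^{16}\quad(i<j).
\end{equation}

Choose $\lceil N/40\rceil$ independent points $z_a$ with law $\nu$, and consider
the conditions
\begin{equation}\label{centers}
\sum_{b\ne a}G(z_a,z_b)^2\le0.1,\qquad
\nu\{x:|G(x,z_a)|\ge0.99\}\ge\frac1{cNj^d}.
\end{equation}
For given $a$, the first fails with probability at most $1/4$, by (\ref{G}).
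The same is true of the second, for a suitable $c$. Indeed,
Lemma~\ref{lem:cover} splits $X$ into $M\le cNj^d$ sets of $\varrho_w$-diameter
at most $0.1$, and those of measure less than $1/(4M)$ have total measure at
most $1/4$. We may therefore fix between $N/80$ and $N$ points $z_a$ that all
satisfy (\ref{centers}). The Gram matrix of the unit vectors
$\widehat w(z_a)^{\otimes2}$ has norm at most $1.1$, so
\begin{equation}\label{bessel}
\sum_aG(x,z_a)^4\le1.1\qquad\text{for every }x\in X.
\end{equation}
Define
$$
g_a:=\ip{w,\widehat w(z_a)}=|w|\,G(\cdot,z_a),\qquad
e_a:=\ip{F,\widehat F(z_a)},\qquad
S_a:=\{|G(\cdot,z_a)|\ge0.9\}.
$$
Both $g_a$ and $e_a$ are polynomials, and $|e_a|\le|F|$. By (\ref{G}),
\begin{equation}\label{flat}
\varrho_F(x,z_a)\le\delta\quad\text{and}\quad|e_a(x)|\ge|F(x)|/2,
\qquad x\in S_a.
\end{equation}
The points $z_a$ are at mutual $\varrho_w$-distance more than $1.16$, and each
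$S_a$ has radius less than $0.45$. So the sets $S_a$ are at mutual distance more
than $0.26$. For $i<j$, (\ref{G}) shows that $S_a$ has $\varrho_{w_i}$-diameter
at most $2(2-2\cdot0.9^{1/16})^{1/2}<0.24$. Hence $S_a$ meets at most one of the
corresponding sets of level $i$. Each $\alpha$ will consist of one or two
indices $a$, no index will be used twice, and $Q_\alpha$ will lie in the union
of its sets $S_a$. This gives (d) and the disjointness of the $Q_\alpha$.

Call $a$ \emph{thin} if $\sigma(S_a\cap\{|g_a|>0.96\})\le\delta^p/N$, and
\emph{thick} otherwise.

\smallskip\noindent{\bf Step 2. Thin bumps.}
For thin $a$ let $Q_a:=S_a\cap\{|g_a|>0.96\}$ and $f_a:=e_ag_a^K$. Then
(\ref{thin}) holds. By (\ref{centers}) and (\ref{flat}),
$$
\|f_a\|_p\ge c\,0.99^K(Nj^d)^{-1/p}.
$$
Since the $S_a$ are disjoint, (\ref{bessel}) gives
$$
\sum_{a\ \mathrm{thin}}|f_a|\ONE_{X\setminus Q_a}
\le|F|\big(0.96^K+1.1\cdot0.9^{K-4}|w|^K\big),
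$$
and the right side has $L^p(\mu)$ norm at most $c\,0.96^K$. Thus at most
$cNj^d\,0.97^{Kp}=o(N)$ thin indices satisfy
$\|f_a\ONE_{X\setminus Q_a}\|_p>\|f_a\|_p/2$. We discard them. Each remaining
one is a thin element $\alpha=a$, with
$\psi_\alpha=\phi_\alpha:=f_a/\|f_a\ONE_{Q_a}\|_p$. By (\ref{K}),
\begin{equation}\label{tail}
\Big\|\sum_\alpha|\psi_\alpha-h_\alpha|\Big\|_p\le c\delta^2N^{1/p},
\end{equation}
where for the moment the sum is over the thin elements.

\smallskip\noindent{\bf Step 3. Thick bumps.}
Let $Z:=\{|w|>1.04\}$. By (\ref{K}),
\begin{equation}\label{Z}
\sigma(Z)\le\int_Z|w|^{(K_0+4)p}d\sigma\le1.04^{-(K-K_0-4)p}\le\eta^p.
\end{equation}
Discard the thick $a$ with $\sigma(S_a)>C_0/N$ or
$\sigma(S_a\cap Z)>\delta^p/(2N)$. There are at most $N/400+o(N)$ of them.
For the others put $S_a(t):=\{|g_a|>t\}\setminus Z$. Since $0.9\cdot1.04<0.94$,
we have $S_a(0.94)\subset S_a$, and so
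$$
\delta^p/(2N)\le\sigma(S_a(0.96))\le\sigma(S_a(0.94))\le C_0/N.
$$
By the choice of $\eps$ there is an interval $[s,s+2\eps]\subset[0.94,0.96]$,
depending on $a$, with
$$
\sigma_a:=\sigma(S_a(s))\le2\sigma(S_a(s+2\eps)).
$$
Define an inner and an outer plateau by
$$
b_a:=P_{s+\eps}(g_a),\quad Q_a:=S_a(s+\eps),\qquad
b_a^*:=P_s(g_a),\quad Q_a^*:=S_a(s).
$$
Outside $Z$ both $b_a$ and $b_a^*$ take values in $[0,1]$, and outside
$Z\cup S_a$ they are at most $\eta$. Furthermore, $b_a^*\ge1-\eta$ on $Q_a$, and
$b_a\ge1-\eta$ on a subset of $Q_a$ of $\sigma$-measure at least $\sigma_a/2$.
By Lemma~\ref{lem:cutoff} and (\ref{bessel}), the function
$$
T:=\sum_a\big(|b_a|\ONE_{X\setminus Q_a}+|b_a^*|\ONE_{X\setminus Q_a^*}\big)
$$
is at most $c\eta$ outside $Z$ and at most $c|w|^{K_0+4}$ on $Z$. Hence
$\|T\|_{L^p(\sigma)}\le c\eta$ by (\ref{Z}).

Split $X$ into sets of $\varrho_F$-diameter at most $\delta$ by
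Lemma~\ref{lem:cover}. Classify the indices $a$ by the set that contains $z_a$
and by $\lfloor\log_2\sigma_a\rfloor$. By (\ref{Fbound}) there are at most
$c(n\delta^5j)^d\log j=o(N)$ classes. We discard at most one index from each
class and divide the rest of the class into pairs. These pairs
$\alpha=(a,a')$ are the thick elements. Put
$$
Q_\alpha:=Q_a\cup Q_{a'},\qquad
\psi_\alpha:=\kappa e_a(b_a-\tau b_{a'}),\qquad
\phi_\alpha:=\kappa e_a(b_a^*+b_{a'}^*),
$$
where $\tau,\kappa>0$ are chosen so that
$\int h_\alpha\cJ\phi_\alpha\,d\mu=0$ and $\|h_\alpha\|_p=1$.

On $Q_\alpha$ we have $\varrho_F(\cdot,z_a)\le2\delta$, $|e_a|\sim|F|$, and
$|b_a^*+b_{a'}^*-1|\le\eta$. The integrals of $b_a$ and of $b_{a'}$ over
$Q_\alpha$ against $|e_a|^p(b_a^*+b_{a'}^*)^{p-1}d\mu$ are therefore both
comparable to $\sigma_a$. It follows that
$$
\tau\sim1,\qquad \kappa\sim\sigma_a^{-1/p}\le cN^{1/p}/\delta,\qquad
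|\psi_\alpha|\le c|\phi_\alpha|\ne0\ \text{ on }Q_\alpha .
$$
On $Q_\alpha$ the vector $F/e_a$, and hence also $\kappa F/\phi_\alpha$, is
within $c\delta$ of $\widehat F(z_a)$, while $|\phi_\alpha|\le2\kappa|F|$. This
proves (\ref{thick}). The bounds for $T$ and $\kappa$ give (\ref{tail}) for the
thick elements. They also give the last inequality in (a), because the functions
$\kappa|F|\ONE_{Q_a^*\cup Q_{a'}^*}$ have disjoint supports and bounded norms.

\smallskip\noindent{\bf Step 4. A last selection.}
We now have at least $N/300$ elements $\alpha$. Let
$t:=\sum_\alpha|\psi_\alpha-h_\alpha|$. Then
$$
\sum_\alpha\int|\psi_\alpha-h_\alpha|\,t^{p-1}d\mu\le c\delta^{2p}N,
\qquad\sum_\alpha\|\phi_\alpha\|_p^p\le cN.
$$
So at least half of the elements satisfy both
$\int|\psi_\alpha-h_\alpha|t^{p-1}d\mu\le\delta^p$ and $\|\phi_\alpha\|_p\le c$.
They form $\cA_j$. Property (b) follows by integrating H\"older's inequality
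$$
\Big|\sum a_\alpha(\psi_\alpha-h_\alpha)\Big|^p
\le t^{p-1}\sum|a_\alpha|^p|\psi_\alpha-h_\alpha|.
$$
The induction step is complete. \qed

\section{Bases for general measures}\label{general}

\noindent{\bf Proof of Theorem~\ref{thm:main}.}
Call two levels $i<j$ \emph{near} if $j-\ell_j<i$, and \emph{far} otherwise. For
$j_0$ large, the levels above $i$ that are near to $i$ form an interval
$i<j<i'$. There are at most $2\ell_i$ of them, and each has $\ell_j\le2\ell_i$.
We first make near levels disjoint. We then turn the approximate relations
(\ref{thin}) and (\ref{thick}) between far levels into exact ones.

\smallskip\noindent{\bf Step 1. Near levels.}
Let $M_i:=\#\cA_i$. Give $\alpha\in\cA_i$ the weight
$$
\sum_{i<j<i'}M_j^{-1}\,\#\{\beta\in\cA_j:Q_\beta\cap Q_\alpha\ne\emptyset\}.
$$
By Proposition~\ref{prop:blocks}(d) these weights add up to at most $4\ell_i$.
Thus at least three quarters of the $\alpha$ are \emph{light}, meaning that
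their weight is at most $16\ell_i/M_i$.

We choose successively sets $\cB_j$ of $\lfloor M_j/(64\ell_j^2)\rfloor$ light
elements of $\cA_j$ such that
\begin{equation}\label{near}
Q_\alpha\cap Q_\beta=\emptyset\quad\text{if }\alpha\in\cB_i,\ \beta\in\cB_j,
\text{ and }i<j\text{ are near.}
\end{equation}
This is possible. A near level $i<j$ excludes a proportion at most
$1/(4\ell_i)\le1/(2\ell_j)$ of $\cA_j$, and there are fewer than $\ell_j$ such
levels. So at least a quarter of $\cA_j$ is light and not excluded. Note that
$\#\cB_j\sim N_j/\log^2j$.

\smallskip\noindent{\bf Step 2. Far levels.}
Fix a top level $J$. For the thick $\beta\in\cB_j$, $j\le J$, choose independent
random points $z_\beta$ with laws proportional to
$|\phi_\beta|^p\ONE_{Q_\beta}d\mu$. For an everywhere defined Borel function $f$
put
$$
R_jf:=\begin{cases}
f(z_\beta)\phi_\beta/\phi_\beta(z_\beta)
   &\text{on }Q_\beta,\ \beta\in\cB_j\text{ thick},\\
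0&\text{on }Q_\beta,\ \beta\in\cB_j\text{ thin},\\
f&\text{elsewhere.}
\end{cases}
$$
The choice of the laws gives
\begin{equation}\label{contr}
\E\|R_jf\|_p^p\le\|f\|_p^p .
\end{equation}
Each $R_j$, and so each product of them, is a weighted composition
$f\mapsto\omega\cdot(f\circ\pi)$ with a function $\omega$ and a map
$\pi:X\to X$.

Let $\Delta:=R_jF_j-F_j$, where $R_j$ acts on each component. By (\ref{thin}),
(\ref{thick}), and (\ref{Fbound}) we have
$\int\|\Delta\|_{\ell^2}^pd\mu\le c\delta_j^p$. Applying (\ref{contr}) to the
function $\|F_j\|_{\ell^1}$ gives $\E\int\|\Delta\|_{\ell^1}^pd\mu\le4^p$.
For $p\ge2$ we use $\|\Delta\|_{\ell^p}\le\|\Delta\|_{\ell^2}$. For $p<2$ we use
$\|\Delta\|_{\ell^p}\le\|\Delta\|_{\ell^2}^{2/p'}\|\Delta\|_{\ell^1}^{1-2/p'}$,
H\"older's inequality, and $2/p'\ge\theta$. In both cases
$\E\int\|\Delta\|_{\ell^p}^pd\mu\le c\delta_j^{\theta p}$. In view of (\ref{F}),
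this yields for $j\ge i'$
\begin{equation}\label{onestep}
\E\sum_{\alpha\in\cB_i}\big(\|R_j\psi_\alpha-\psi_\alpha\|_p^p
+\|R_j\phi_\alpha-\phi_\alpha\|_p^p\big)\le cN_i(i^2\delta_j^\theta)^p.
\end{equation}

Let $S_i:=R_J\cdots R_{i'}$, the identity if $i'>J$. For $\alpha\in\cB_i$ put
$$
\eps_\alpha:=\|S_i\psi_\alpha-\psi_\alpha\|_p+\|S_i\phi_\alpha-\phi_\alpha\|_p
+\|S_i(\psi_\alpha-h_\alpha)\|_p .
$$
We have $S_if-f=\sum_{j=i'}^JR_J\cdots R_{j+1}(R_jf-f)$. Independence,
(\ref{contr}), (\ref{onestep}), and Proposition~\ref{prop:blocks}(b) now give
$$
\Big(\E\sum_{\alpha\in\cB_i}\eps_\alpha^p\Big)^{1/p}
\le cN_i^{1/p}\Big(i^2\sum_{j>i}\delta_j^\theta+\delta_i\Big)
\le cN_i^{1/p}\,i^{3-\theta B}.
$$
Since $\theta B\ge5+2/\theta$, the expected proportion of $\alpha\in\cB_i$ with
$\eps_\alpha>i^{-2/\theta}$ is at most $ci^{-2p}\log^2i$. The sum of these bounds
over $i\ge j_0$ is less than $1/2$. So we can fix the points $z_\beta$ in such a
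way that, for every $i\le J$, the set
$$
\cC_i:=\{\alpha\in\cB_i:\eps_\alpha\le i^{-2/\theta}\}
$$
contains at least half of $\cB_i$.

\smallskip\noindent{\bf Step 3. An exact model.}
For $\alpha\in\cC_i$ let
$$
\tilde h_\alpha:=S_ih_\alpha,\qquad
\chi_\alpha:=S_i(\phi_\alpha\ONE_{Q_\alpha}),\qquad
\tilde Q_\alpha:=\{\chi_\alpha\ne0\}.
$$
By (\ref{near}), the operators $R_j$ with $i<j<i'$ fix every function that
vanishes outside $Q_\alpha$. So in these definitions $S_i$ may be replaced by
$R_J\cdots R_{i+1}$.

Because $S_i$ is a weighted composition, the sets $\tilde Q_\alpha$ of one level
are disjoint, $|\tilde h_\alpha|\le c|\chi_\alpha|$, and
$\chi_\alpha=S_i\phi_\alpha$ on $\tilde Q_\alpha$. Also
$\|\tilde h_\alpha-h_\alpha\|_p\le\eps_\alpha+\delta_i\le2i^{-2/\theta}$.
Consequently $\|\chi_\alpha\|_p\sim1$. The map $\cJ:L^p\to L^{p'}$ is H\"older
continuous of order $\theta$ on bounded sets. Hence, for thick $\alpha$,
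$$
\Big|\int\tilde h_\alpha\cJ\chi_\alpha\,d\mu\Big|
=\Big|\int\tilde h_\alpha\cJ(S_i\phi_\alpha)\,d\mu
-\int h_\alpha\cJ\phi_\alpha\,d\mu\Big|\le ci^{-2}.
$$
There is thus $s_\alpha$ with $|s_\alpha|\le ci^{-2}$ such that
$H_\alpha:=\tilde h_\alpha-s_\alpha\chi_\alpha$ satisfies
$\int H_\alpha\cJ\chi_\alpha\,d\mu=0$. For thin $\alpha$ put
$H_\alpha:=\tilde h_\alpha=\chi_\alpha$.

Let $\alpha\in\cC_i$ and $\beta\in\cC_j$ with $i<j$. Each of $\chi_\alpha$ and
$H_\alpha$ has the form $R_J\cdots R_{j+1}f$ with $f$ in the range of $R_j$. On
$Q_\beta$ such an $f$ is a constant multiple of $\phi_\beta$, and the multiple is
zero if $\beta$ is thin. Applying the weighted composition $R_J\cdots R_{j+1}$,
we see that on $\tilde Q_\beta$ both $\chi_\alpha$ and $H_\alpha$ are constant
multiples of $\chi_\beta$, and that they vanish there if $\beta$ is thin.
Lemma~\ref{lem:tree} applies to the elements ordered by level. So
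$\{H_\alpha\}$ is Haar-like, with a constant independent of $j_0$ and $J$.

\smallskip\noindent{\bf Step 4. Back to polynomials.}
The sets $Q_\alpha\cup\tilde Q_\alpha$, $\alpha\in\cC_i$, cover no point more
than twice, and $\|H_\alpha-h_\alpha\|_p\le ci^{-2}$. Together with
Proposition~\ref{prop:blocks}(b) this gives
$$
\Big\|\sum_{\alpha\in\cC_i}a_\alpha(\psi_\alpha-H_\alpha)\Big\|_p
\le ci^{-2}\|a\|_{\ell^p}.
$$
By (\ref{H1}) and disjointness,
$\sum_{\alpha\in\cC_i}|H_\alpha^*(f)|^p\le c\|f\|_p^p$. Therefore the operator
$$
Uf:=f+\sum_{i=j_0}^J\sum_{\alpha\in\cC_i}H_\alpha^*(f)(\psi_\alpha-H_\alpha)
$$
satisfies $\|U-I\|\le c\sum_{i\ge j_0}i^{-2}\le1/2$. As $UH_\alpha=\psi_\alpha$,
the polynomials $\psi_\alpha$, $\alpha\in\cC_i$, $i\le J$, are Haar-like
uniformly in $J$.

Let $J\to\infty$ along a subsequence on which every $\cC_i$ is eventually
constant and every biorthogonal functional converges weakly. Then (\ref{H1}),
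(\ref{H2}), and biorthogonality pass to the limit. We obtain an infinite
Haar-like sequence with at least $cn_j^d/\log^2j$ elements of level $j$, each of
degree at most $cn_j\log^2j$. List them by level. If the $k$th has level
$j>j_0$, then $k\ge\#\cC_{j-1}\ge cn_j^d/\log^2j$. Hence
$\log j\le c\log\log(k+2)$, and its degree is at most
$ck^{1/d}(\log\log(k+2))^{2+2/d}$. The degrees at level $j_0$ are bounded in
terms of $j_0$. Lemma~\ref{lem:complete} finishes the proof. \qed

\section{Bases of optimal degree for weights}\label{weights}

\noindent{\bf Proof of Theorem~\ref{thm:weight}.}
We may assume that $X\subset(-1,1)^d$. After the substitution of a cosine in
each coordinate, $\mu$ becomes a measure on the torus $\mathbb T^d$ with compact
support in $(0,\pi)^d$. The algebraic polynomials become the trigonometric
polynomials that are even in each variable. In this section $\|\cdot\|$ is the
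norm of $L^p(\mathbb T^d,dx)$, $|E|$ is Lebesgue measure, and $\cM$ is the
uncentered Hardy-Littlewood maximal operator.

From the periodic orthonormal Meyer basis take one wavelet $g_I$ for each dyadic
cube $I$. We use the following standard facts \cite{Me,Te}. If $I$ has side
$\ell$, then $g_I$ is a real trigonometric polynomial of degree at most
$c/\ell$, and
\begin{equation}\label{meyer}
|g_I(x)|\le c|I|^{-1/2}(1+\dist(x,I)/\ell)^{-2d-2}.
\end{equation}
The orthogonal projection onto the span of the constants and of all wavelets of
side greater than $r$ has kernel bounded by $cr^{-d}(1+|x-y|/r)^{-d-1}$. The
functions $g_I/\|g_I\|$ are Haar-like in $L^p(\mathbb T^d,dx)$.

Choose $a>0$ and $E\subset\supp\mu$ with $|E|>0$, such that the density of the
absolutely continuous part of $\mu$ lies in $[a,2a]$ on $E$. Let $\eta>0$ be
small. By the theorems of Lebesgue and Egorov there are a compact set
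$\Gamma\subset E$ with $|\Gamma|>0$ and $r_0>0$ such that
\begin{equation}\label{density}
\mu(D)\le3a|D|,\qquad|D\setminus E|\le\eta|D|
\end{equation}
for all closed balls $D$ centered in $\Gamma$ of radius at most $5r_0$. We take
$r_0$ smaller than the distance from $\supp\mu$ to the boundary of $(0,\pi)^d$.
Let $W$ be the closed span of the $g_I$ such that $I$ meets $\Gamma$ and has side
at most $r_1$, where $r_1<r_0$ is chosen below.

We prove a Carleson-type embedding. Let $f\in W$ be a finite sum, let
$r:=\dist(x,\Gamma)>0$, and let $|y-x|\le2r$. If $I$ has side $\ell$ and meets
$\Gamma$, then $1+r/\ell\le c(1+\dist(x,I)/\ell)$. So (\ref{meyer}) gives
$$
|\ip{f,g_I}|\le c|I|^{1/2}(1+\dist(x,I)/\ell)^d\cM f(y).
$$
The terms of side $\ell$ thus contribute at most $c(1+r/\ell)^{-1}\cM f(y)$ to
$f(x)$. We sum this over $\ell\le r$ and use the kernel bound for the terms with
$\ell>r$. The result is $|f(x)|\le c_1\cM f(y)$. If $r\ge r_0$, only sides
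$\ell\le r_1$ occur, and $|f(x)|\le c(r_1/r_0)\cM f(y)$. By the maximal theorem
we can therefore fix $r_1$ so that
\begin{equation}\label{faraway}
|f(x)|\le\eta\|f\|\qquad\text{if }\dist(x,\Gamma)\ge r_0 .
\end{equation}
Now suppose $\dist(x,\Gamma)<r_0$ and $|f(x)|>c_1\lambda$, where $c_1\ge1$. Then
$x$ lies in a closed ball of radius less than $r_0$, centered at a nearest point
of $\Gamma$ and contained in the open set $\{\cM f>\lambda\}$. For $x\in\Gamma$
this follows from $|f|\le\cM f$. By the Vitali covering lemma and
(\ref{density}), the set of such $x$ has $\mu$-measure at most
$ca|\{\cM f>\lambda\}|$. Its part outside $E$ has Lebesgue measure at most
$c\eta|\{\cM f>\lambda\}|$. Integrating in $\lambda$ and using (\ref{faraway}),
we get
\begin{equation}\label{carleson}
\|f\|_{L^p(\mu)}\le c(1+a^{1/p})\|f\|,\qquad
\|f\ONE_{\mathbb T^d\setminus E}\|\le c\eta^{1/p}\|f\|,
\end{equation}
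where $c$ depends only on $p$ and $d$.

Let $Sf$ be the sum of the $2^d$ functions $f(\pm x_1,\dots,\pm x_d)$. By
(\ref{faraway}), $|Sf-f|\le2^d\eta\|f\|$ on $\supp\mu$. So $S$ extends to a
bounded operator $W\to L^p(\mu)$. Let $P$ be the basis projection onto $W$. The
operator $Ag:=P(g\ONE_E)$ is bounded from $L^p(\mu)$ to $W$, and
(\ref{carleson}) gives $\|ASf-f\|\le c\eta^{1/p}\|f\|$. For small $\eta$, then,
$S$ has the bounded left inverse $(AS)^{-1}A$. Hence the polynomials
$Sg_I/\|g_I\|$, $g_I\in W$, are Haar-like in $L^p(\mu)$. For each dyadic side
$\ell\le r_1$ there are at least $|\Gamma|\ell^{-d}$ of them, of degree at most
$c/\ell$. It remains to apply Lemma~\ref{lem:complete}. \qed

\section{Necessity of the double logarithm}\label{lower}

\subsection{The local model}

We start from a discrete log-normal law, for which a monomial is concentrated at
different places in $L^p$ and in $L^2$. For $m\ge2$ let
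$$
L_m:=\lceil m\log m\rceil,\qquad
R_m:=\sum_{l=0}^{L_m}2^{L_m^2-l^2}\le2^{L_m^2+1}.
$$
Let $\lambda_m$ put mass $2^{L_m^2-l^2}/R_m$ at $16^l$, $0\le l\le L_m$, and let
$\Lambda_m:=\lambda_m^{\otimes d}$. Let $W_m$ be the span of the monomials $y^k$,
$k\in\{0,\dots,m-1\}^d$, and let $a_k(f)$ be the coefficient of $y^k$ in
$f\in W_m$. For an operator $T$, $\|T\|_{(q)}$ is its norm on $L^q(\Lambda_m)$.

\begin{lemma}\label{lem:local}
Let $p\ne2$. There are $b,c>0$, depending on $p$ and $d$, such that for all large
$m$, all $k$, and $q\in\{2,p\}$,
\begin{equation}\label{coef}
|a_k(f)|\,\|y^k\|_{L^q(\Lambda_m)}\le c\|f\|_{L^q(\Lambda_m)},\qquad f\in W_m,
\end{equation}
and every linear operator $T:L^2(\Lambda_m)\to W_m$ satisfies
$$
|a_k(Ty^k)|\le c\,2^{-b|k|^2}\big(\|T\|_{(p)}+\|T\|_{(2)}\big).
$$
\end{lemma}

The proof is in \S\ref{appendix}.

\subsection{The measure}

Divide the positive integers into consecutive blocks $\cI_2,\cI_3,\dots$ with
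$\#\cI_m=R_m^d$. For $i\in\cI_m$ let $\Omega_i:=\{1,\dots,R_m\}^d$ with the
uniform probability. Fix a function on $\{1,\dots,R_m\}$ with law $\lambda_m$,
and apply it to each coordinate of $\omega_i\in\Omega_i$. This gives a vector
$y_i$ with law $\Lambda_m$. On $\Omega:=\prod_i\Omega_i$ define
$$
x:=\sum_{i\ge1}(s_iy_i+t_i\omega_i),
$$
where the positive numbers $s_1,t_1,s_2,t_2,\dots$ are chosen in this order, each
sufficiently small. Let $\mu$ be the law of $x$.

We require that $x$ be a continuous injection of $\Omega$ into $[0,1]^d$, so that
$L^p(\mu)=L^p(\Omega)$. The support of $\mu$ is then a product of infinite sets,
and is Zariski dense. Let $x_{<i}$ be the sum of the first $i-1$ terms. Each of
its coordinates takes $A_i$ distinct values, where $A_i^d$ is the cardinality of
$\Omega_{<i}:=\prod_{l<i}\Omega_l$. We also require
$|x-x_{<i}-s_iy_i|\le s_i^2$.

One more requirement is needed. Let $\cP(n)$ be the space of polynomials in $x$
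of degree less than $n$ in each variable. For $i\in\cI_m$ and $1\le m'\le m$,
let $W_{i,m'}$ be the span of the linearly independent functions
$$
\ONE_\omega\,y_i^k,\qquad\omega\in\Omega_{<i},\quad k\in\{0,\dots,m'-1\}^d,
$$
where $\ONE_\omega$ is the indicator of the cylinder over $\omega$. If $s_i$ is
small enough, there are linear bijections
\begin{equation}\label{Theta}
\Theta_{i,m'}:\cP(m'A_i)\to W_{i,m'}\quad\text{with}\quad
\|\Theta_{i,m'}f-f\|_\infty\le2^{-i}\|f\|_1 .
\end{equation}
To see this, let $d=1$, let $a$ be a value of $x_{<i}$, and let $k<m'$. Hermite
interpolation gives $H\in\cP(m'A_i)$ that is congruent to $(x-a)^k$ modulo
$(x-a)^{m'}$ and is divisible by $(x-a')^{m'}$ for all other values $a'$.
As $s_i\to0$, the function $s_i^{-k}H(x)$ tends to
$\ONE_{\{x_{<i}=a\}}y_i^k$, uniformly on $\Omega$ and in the later choices.
For $d>1$ take tensor products. Since the two spaces have the same dimension,
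(\ref{Theta}) follows.

\begin{lemma}\label{lem:key}
Let $p\ne2$ and let $m$ be large. Suppose the operators
$V_i:L^p(\mu)\to\cP(mA_i)$, $i\in\cI_m$, satisfy $(\ref{vv})$. Put
$U_i:=\Theta_{i,m}V_i$, and for $\omega\in\Omega_{<i}$ define
$T_{i,\omega}:L^2(\Lambda_m)\to W_m$ by
$$
\ONE_\omega\,U_i\big(\ONE_\omega f(y_i)\big)=\ONE_\omega\,(T_{i,\omega}f)(y_i).
$$
Then there is $i\in\cI_m$ such that, for all $k$,
$$
A_i^{-d}\sum_{\omega\in\Omega_{<i}}|a_k(T_{i,\omega}y^k)|\le cC\,2^{-b|k|^2}.
$$
\end{lemma}

\noindent{\bf Proof.}
By (\ref{Theta}), $\|U_i-V_i\|\le2^{-i}C$. So the $U_i$ satisfy (\ref{vv}) with
constant $2C$, and $\|T_{i,\omega}\|_{(p)}\le2C$. The operator
$D_if:=\sum_\omega\ONE_\omega U_i(\ONE_\omega f)$ is the average of
$f\mapsto\eps U_i(\eps f)$ over all functions $\eps:\Omega_{<i}\to\{-1,1\}$.
Hence the $D_i$ also satisfy (\ref{vv}) with constant $2C$.

Choose unit vectors $f_{i,\omega},g_{i,\omega}\in L^2(\Lambda_m)$ with
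$\ip{T_{i,\omega}f_{i,\omega},g_{i,\omega}}=\|T_{i,\omega}\|_{(2)}$. Put
$f_i:=\sum_\omega\ONE_\omega f_{i,\omega}(y_i)$ and define $g_i$ in the same way.
Let $n:=R_m^d=\#\cI_m$. Each atom of $\Lambda_m$ has mass at least $1/n$, so
$f_i^2\le n$. The conditional expectation of $f_i^2$ given the first $i-1$
coordinates is $1$. Since $e^t\le1+2t$ on $[0,1]$, successive conditioning gives
$$
\int\exp\Big(\frac1n\sum_{i\in\cI_m}f_i^2\Big)d\mu\le(1+2/n)^n\le e^2 .
$$
Thus $\|(\sum f_i^2)^{1/2}\|_p\le c\sqrt n$, and likewise
$\|(\sum g_i^2)^{1/2}\|_{p'}\le c\sqrt n$. Consequently
$$
\sum_{i\in\cI_m}A_i^{-d}\sum_\omega\|T_{i,\omega}\|_{(2)}
=\sum_{i\in\cI_m}\int g_i\,D_if_i\,d\mu\le cCn .
$$
Take the $i$ with the smallest term on the left and apply
Lemma~\ref{lem:local}. \qed

\subsection{Proof of Theorem~\ref{thm:counter}}

(a) For $i\in\cI_m$ let $V_i$ be the basis projection onto the span of the
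$\psi_k$ of degree less than $mA_i$, and let $r_i$ be its rank. Unconditionality
and Khintchine's inequality for single and double sums give
$$
\Big\|\Big(\sum_i\Big|\sum_kc_{ik}\psi_k\Big|^2\Big)^{1/2}\Big\|_p
\sim\Big\|\Big(\sum_{i,k}|c_{ik}\psi_k|^2\Big)^{1/2}\Big\|_p .
$$
So the $V_i$ satisfy (\ref{vv}) with $C$ independent of $m$. Let $m$ be large and
take $i$ from Lemma~\ref{lem:key}. Computing in the basis $\ONE_\omega y_i^k$ of
$W_{i,m}$, we find
$$
\tr U_i=\sum_{\omega,k}a_k(T_{i,\omega}y^k)\le cCA_i^d .
$$
The operator $U_i-V_i$ has rank at most $r_i$ and norm at most $2^{-i}C\le1/2$.
Hence $\tr U_i\ge r_i/2$, and $r_i<K:=\lfloor2cCA_i^d\rfloor+1$. One of
$\psi_1,\dots,\psi_K$ therefore has degree at least $mA_i$.

Since $\log A_i\le mR_m^{d+1}$, we have $\log\log(K+2)\le c(m\log m)^2$. The
supremum in (a) is thus at least $cm(m\log m)^{-2\gamma}$, with $c>0$
independent of $m$. This tends to infinity with $m$.

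(b) Suppose such operators exist. For $i\in\cI_m$ take the largest $j=j(i)$ with
$C2^j<mA_i$. These $j$ are distinct, because $A_{i+1}\ge2A_i$. So
Lemma~\ref{lem:key} applies to the operators $V_{j(i)}$. Each of them is the
identity on $\cP(m'A_i)$, where $m':=\lfloor m/(2Cd)\rfloor$.

Let $k=(m'-1,0,\dots,0)$, $g=\ONE_\omega y_i^k$, and $f=\Theta_{i,m'}^{-1}g$.
Then $U_if=\Theta_{i,m}f$, and (\ref{Theta}) gives
$\|U_ig-g\|_p\le cC2^{-i}\|g\|_p$. Restrict this to the cylinder over $\omega$
and use (\ref{coef}). For large $m$ we get $a_k(T_{i,\omega}y^k)\ge1/2$ for all
$i\in\cI_m$ and all $\omega$. As $m\to\infty$ this contradicts
Lemma~\ref{lem:key}. \qed

\section{Application to nonlinear approximation}\label{nonlinear}

For the redundant Jacobi needlets, \cite{KPX} proves a Jackson estimate and asks
for the matching Bernstein estimate. For our bases both estimates hold, for
every measure, with smoothness measured by the coefficients. The argument is the
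usual one for greedy bases \cite{Te}.

\begin{corollary}
Let $\{\psi_k\}$ be the basis constructed for Theorem~\ref{thm:main} or
Theorem~\ref{thm:weight}, let $s>0$, and let $1/\tau=s+1/p$. For
$f=\sum a_k\psi_k$ let $\sigma_n(f)_p$ be the error of best $n$-term
approximation. Then
$$
\sigma_n(f)_p\le cn^{-s}\|a\|_{\ell^\tau}.
$$
If at most $n$ of the $a_k$ are nonzero, then
$\|a\|_{\ell^\tau}\le cn^s\|f\|_p$.
\end{corollary}

\noindent{\bf Proof.}
Let $a_r^*$ be the decreasing rearrangement of $|a_k|$. By (\ref{H1}) and
(\ref{H2}), the terms of rank between $r$ and $2r$ have a sum of norm at most
$cr^{1/p}a_r^*\le cr^{-s}\|a\|_{\ell^\tau}$. Summing over $r=2^ln$ gives the
first estimate. The same properties give $a_r^*\le cr^{-1/p}\|f\|_p$, which
implies the second. \qed

\section{Appendix}\label{appendix}

\noindent{\bf Proof of Lemma~\ref{lem:cover}.}
Let $x_1,\dots,x_M$ have mutual $\varrho_w$-distances at least $\delta/2$. Then
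$|G_w(x_a,x_b)|\le1-\delta^2/8$ for $a\ne b$. With
$k=\lceil8\delta^{-2}\log2M\rceil$, the matrix $(G_w(x_a,x_b)^k)$ is strictly
diagonally dominant. So the polynomials $\ip{w,\widehat w(x_a)}^k$ are linearly
independent on $X$, and
$$
M\le\dim\Pi_{kn}\le c(n\delta^{-2}\log2M)^d .
$$
This forces $\log2M\le c\log(2n\delta^{-2})\le c\delta^{-1}\log2n$, which gives
the stated bound for $M$. The balls of radius $\delta/2$ about a maximal such set
cover $X$. \qed

\medskip\noindent{\bf Proof of Lemma~\ref{lem:cutoff}.}
Let $f(t):=\min\{1,(|t|-s)_+/\eps\}$. By Jackson's theorem there is a polynomial
$q$ of degree at most $c/\eps$ with $|q(t)-f(t)/t^2|\le0.01$ on $[-2,2]$. The
polynomial $q_1:=(t^2q/1.04)^2$ takes values in $[0,1]$ there. It is at most
$10^{-4}t^4$ for $|t|\le s$ and at least $0.85$ for $s+\eps\le|t|\le2$. Let $r$
be the least integer with $0.6^r\le\eta$, and put
$$
U(u):=\sum_{l=r}^{2r}\binom{2r}{l}u^l(1-u)^{2r-l}.
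$$
On $[0,1]$ we have $0\le U(u)\le(4u)^r$ and $0\le1-U(u)\le(4-4u)^r$. So
$P_s:=U(q_1)$ has the required properties on $[-2,2]$. For $|t|>2$, comparison
with the Chebyshev polynomial gives $|P_s(t)|\le|t|^{K_0}$. \qed

\medskip\noindent{\bf Proof of Lemma~\ref{lem:tree}.}
For $l<k$, the set $Q_k$ is contained in $Q_l$ or disjoint from it. Let
$e(x):=\chi_l(x)$ for the least $l$ with $x\in Q_l$, and $e(x):=1$ if there is no
such $l$. On each $Q_k$ we have $\chi_k=c_ke$ with a constant $c_k$. Put
$d\sigma:=|e|^pd\mu$. The map $f\mapsto f/e$ is an isometry of $L^p(\mu)$ onto
$L^p(\sigma)$, and it takes $H_k$ to $c_ku_k$. The hypotheses give
$$
|c_k|\sim\sigma(Q_k)^{-1/p},\qquad
\int|u_k|\,d\sigma\sim\int u_k^2\,d\sigma\sim\sigma(Q_k).
$$
For $l<k$ the function $u_l$ is constant on $Q_k$. Hence the $u_k$ are orthogonal
in $L^2(\sigma)$. Let $T_k$ be the orthogonal projection onto $u_k$; this defines
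the biorthogonal functionals.

The indices of type (ii) have disjoint sets $Q_k$, so their part of
$\sum\eps_kT_k$ is a contraction on $L^p(\sigma)$. Let $\mathcal G_k$ be the
$\sigma$-algebra generated by $Q_1,\dots,Q_k$ and $u_1,\dots,u_{k-1}$, and let
$\mathcal F_k$ be generated by $\mathcal G_k$ and $u_k$. Then
$\mathcal G_k\subset\mathcal F_k\subset\mathcal G_{k+1}$, and $Q_k$ is an atom of
$\mathcal G_k$. Put $d_k:=\E(f|\mathcal F_k)-\E(f|\mathcal G_k)$, with
conditional expectations taken with respect to $\sigma$. For the indices of
type (i), the functions $T_kf=T_kd_k$ are martingale differences, and
$|T_kf|\le c\,\E(|d_k|\,|\mathcal G_k)$. Burkholder's square function inequality
\cite{Bu} and Stein's inequality for conditional expectations \cite{St} now give,
for sums over these indices and norms in $L^p(\sigma)$,
$$
\Big\|\sum\eps_kT_kf\Big\|
\le c\Big\|\Big(\sum\E(|d_k|\,|\mathcal G_k)^2\Big)^{1/2}\Big\|
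\le c\Big\|\Big(\sum d_k^2\Big)^{1/2}\Big\|\le c\|f\| .
$$
This proves (\ref{H1}).

If $l$ has type (i), both $\{u_l>0\}$ and $\{u_l<0\}$ have measure at least
$c\sigma(Q_l)$. A later set $Q_k\subset Q_l$ misses one of them, so
$\sigma(Q_k)\le(1-c)\sigma(Q_l)$. Among the sets $Q_k$ that contain a given
point, only the first can have type (ii). From the second on, their measures
therefore decrease geometrically. It follows that, for $q=p$ and $q=p'$,
$$
\int\Big(\sum_{k\in\Lambda}\sigma(Q_k)^{-1/q}\ONE_{Q_k}\Big)^qd\sigma
\le c\int\sum_{k\in\Lambda}\sigma(Q_k)^{-1}\ONE_{Q_k}\,d\sigma=c\,\#\Lambda .
$$
The case $q=p$ gives the upper bound in (\ref{H2}). The $k$th biorthogonal
functional has density at most $c\sigma(Q_k)^{-1/p'}\ONE_{Q_k}$ in modulus. So
the case $q=p'$ gives the lower bound by duality. \qed

\medskip\noindent{\bf Proof of Lemma~\ref{lem:complete}.}
By (\ref{H1}) and reflexivity, $\sum f_k^*(f)f_k$ converges unconditionally for
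every $f$. Thus $L^p(\mu)=Y_1\oplus Y_2\oplus Z$, where $Y_1$ and $Y_2$ are the
closed spans of the $f_k$ with odd and with even $k$.

The space $L^p(\mu)$ is isomorphic to $\ell^p$ or to $L^p[0,1]$. In the first
case $Y_1\oplus Z$ is isomorphic to $\ell^p$, as is every infinite-dimensional
complemented subspace of $\ell^p$ \cite{Pe}. In the second case we use two facts.
If $L^p[0,1]$ is the direct sum of two subspaces, then one of them is isomorphic
to $L^p[0,1]$ \cite{AEO}. A complemented subspace of $L^p[0,1]$ that contains a
complemented copy of $L^p[0,1]$ is isomorphic to it, by the decomposition method
of \cite{Pe}. Hence $Y_1\oplus Z$ or $Y_2\oplus Z$ is isomorphic to $L^p[0,1]$.

In either case some $Y_i\oplus Z$ has a basis $\{g_l\}$ equivalent to the unit
vectors of $\ell^p$ or to the normalized Haar system. Both are unconditional and
satisfy (\ref{H2}) \cite{Te}. Together with the $f_k$ that span $Y_{3-i}$, the
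$g_l$ form a Haar-like basis of $L^p(\mu)$. Replace each $g_l$ by a polynomial
$g_l'$, with $\sum\|g_l^*\|\,\|g_l-g_l'\|_p<1$. The new system is the image of
the old one under an automorphism, so it is again a Haar-like basis. Put $g_l'$
in position $k_l$, where $k_{l+1}\ge k_l+2$ and $\Phi(2k_l)\ge\deg g_l'$. Fill
the other positions with the retained $f_k$ in their order. The element in
position $k$ then has degree at most $\Phi(2k)$. \qed

\medskip\noindent{\bf Proof of Lemma~\ref{lem:local}.}
Take $m$ so large that $L_m\ge2m\max\{p,2\}$. First let $d=1$. The isometry
$f\mapsto\big(f(16^l)\lambda_m(\{16^l\})^{1/q}\big)_l$ into $\ell^q$ takes a
multiple of $y^k$ to the sequence $e_k(l)=2^{-(l-2qk)^2/q}$, and
$\|e_k\|_{\ell^q}\sim1$. Let $l_k$ be an integer nearest to $2qk$. Then
$$
e_k(l_k)\ge2^{-1/4},\qquad
\sum_{k'\ne k}e_{k'}(l_k)\le2\sum_{r\ge1}2^{-9r^2/4}<1/2 .
$$
Hence $\max|b_k|\le3\|\sum b_ke_k\|_{\ell^\infty}$, which gives (\ref{coef}). For
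$d>1$ apply this in one variable at a time.

The probability measure proportional to $|y^k|^qd\Lambda_m$ gives mass at most
$c\,2^{-|l-2qk|^2}$ to the atom with multi-index $l$. Let $I$ be the set of atoms
with $|l-4k|\le|p-2||k|$. On $I$ we have $|l-2pk|\ge|p-2||k|$. So, for some
$b>0$ and with norms taken with respect to $\Lambda_m$,
$$
\|y^k\ONE_I\|_{L^p}\le c\,2^{-b|k|^2}\|y^k\|_{L^p},\qquad
\|y^k(1-\ONE_I)\|_{L^2}\le c\,2^{-b|k|^2}\|y^k\|_{L^2}.
$$
Apply (\ref{coef}) with $q=p$ to $T(y^k\ONE_I)$ and with $q=2$ to
$T(y^k(1-\ONE_I))$, and add the results. \qed

\end{document}
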